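\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Com}{\mathbf{Com}}

\begin{document}

\title[Modular and cancellable commutative varieties]{Modular and cancellable elements of the lattice of commutative semigroup varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Semigroup, commutative variety, lattice of varieties, modular element, cancellable element, Young subgroup}

\subjclass[2020]{Primary 20M07, secondary 08B15, 20B35, 20M14}

\begin{abstract}
We prove three theorems about the lattice $\Com$ of commutative semigroup varieties. The first classifies its modular elements and thus closes the gap between the necessary and the sufficient conditions of Shaprynski\v{\i}. The main step is to find the modular elements in the lattice of overgroups of an arbitrary Young subgroup; the answer depends on coincidences among the subset sums of the orbit lengths. The second theorem classifies the cancellable elements of $\Com$. The third says that modularity in $\Com$ can be decided from a finite identity basis. As a corollary, the modular elements of $\Com$ are closed under neither meets nor joins, whereas the cancellable ones form a sublattice.
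\end{abstract}

\maketitle

\section{Introduction and summary}
\label{intr}

An element $x$ of a lattice $L$ is said to be
\begin{align*}
&\text{\emph{modular} if}&&\forall\,y,z\in L\colon\quad y\le z\longrightarrow(x\vee y)\wedge z=(x\wedge z)\vee y,\\
&\text{\emph{cancellable} if}&&\forall\,y,z\in L\colon\quad x\vee y=x\vee z\ \&\ x\wedge y=x\wedge z\longrightarrow y=z.
\end{align*}
Both notions are self-dual, and cancellable elements are modular. These are two of the nine types of special elements covered by the survey~\cite{V15}. In the lattice $\Com$ of commutative semigroup varieties the other seven types are known. Shaprynski\v{\i} found the neutral, standard, distributive and lower-modular elements~\cite{S11,S12}, and Vernikov found the costandard, codistributive and upper-modular ones~\cite{V17}. Here we settle the two remaining types.

We write $\mathcal T$, $\mathcal{SL}$ and $\mathcal{COM}$ for the varieties of trivial semigroups, of semilattices and of commutative semigroups. All varieties below are commutative unless stated otherwise. Accordingly, a \emph{word} is an element of the free commutative semigroup $F$ on a countably infinite alphabet, and $\equiv$ is equality in $F$. The set of letters of a word $u$ is its \emph{content} $c(u)$. A \emph{$0$-reduced} identity $u=0$ abbreviates $ux=u$ with $x\notin c(u)$, and a \emph{nil-variety} is a variety satisfying $x^p=0$ for some $p$. An identity is \emph{substitutive} if it has the form $u=\sigma u$ for a permutation $\sigma$ of $c(u)$. The strongest necessary conditions for modularity in $\Com$ obtained so far are the following.

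\begin{proposition}[{\cite[Theorems~1.4 and~1.5]{S12}}]
\label{known}
Every modular element of $\Com$ other than $\mathcal{COM}$ has the form $\mathcal{M\vee N}$ with $\mathcal M\in\{\mathcal T,\mathcal{SL}\}$ and $\mathcal N$ a nil-variety. A nil-variety that is modular in $\Com$ has a basis consisting of $0$-reduced and substitutive identities.\qed
\end{proposition}

In the opposite direction, a basis of 0-reduced identities guarantees modularity~\cite[Proposition~2.1]{S11}. Examples in~\cite{S12} show that neither condition is a criterion. The extended version of~\cite{V15} lists the description of modular elements of $\Com$ as an open problem, and it records no further information about cancellable elements.

Our answer is stated in terms of permutation groups. Let $\pi$ be a partition of a finite set $X$. We call its classes \emph{cells}, and unions of cells \emph{$\pi$-sets}. For $P\subseteq X$, let $S_P$ be the group of permutations of $X$ that fix every point outside $P$. The \emph{Young subgroup} $Y_\pi$ is the product of the groups $S_C$ over all cells $C$. If $Y_\pi\subseteq G\subseteq S_X$ is a group, then $M(\pi,G)$ denotes the union of the cells that are not $G$-invariant.

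Two disjoint non-empty $\pi$-sets $P,Q$ of the same size are \emph{twins}. In this case $W(P,Q)$ is the group of those elements of $S_{P\cup Q}$ that preserve or interchange $P$ and $Q$. The twins $P,Q$ \emph{cut} a set $M$ if $P\cup Q$ meets $M$ and
$$P\cup Q\nsubseteq M,\qquad M\nsubseteq P,\qquad M\nsubseteq Q.$$
If $\pi$ consists of three cells of size $m$ and $T$ is a subgroup of $S_3$, then $S_m\wr T$ is the group of all permutations of $X$ that permute the cells according to an element of $T$.

We call the pair $(\pi,G)$ \emph{admissible} in the following cases.
\begin{itemize}
\item[(A1)] $G=Y_\pi$.
\item[(A2)] $G=Y_\pi S_M$, where $M$ is a union of at least two cells and is not cut by twins of size $\ge2$. In addition, if $M$ contains a one-element cell, then at most one one-element cell lies outside $M$. (The choice $M=X$ gives $G=S_X$.)
\item[(A3)] $G=Y_\pi W(C,D)$, where $C,D$ are cells of equal size $\ge2$. No twins cut $M=C\cup D$, except possibly the twins $C,X\setminus M$ and $D,X\setminus M$.
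\item[(A4)] $G=W(C,X\setminus C)$, where $C$ is a cell with $|C|=|X|/2\ge2$.
\item[(A5)] $\pi$ consists of three cells of size $m\ge2$, and $G$ is $S_m\wr A_3$ or $S_m\wr S_3$.
\item[(A6)] All cells are singletons, and either $|X|\ge3$ and $G$ is the alternating group, or $|X|=4$ and $G$ contains the normal four-group $V_4$.
\end{itemize}

Let $(\pi_1,G_1)$ and $(\pi_2,G_2)$ be admissible pairs on the same set $X$, and put $M_i=M(\pi_i,G_i)$. We say that the pairs \emph{clash} if, possibly after they are interchanged, one of the following holds.
\begin{itemize}
\item[(C1)] There are disjoint sets $B_1,B_2$, each both a $\pi_1$-set and a $\pi_2$-set, such that $B_1\cap M_2=B_2\cap M_1=\varnothing$ and $\varnothing\ne B_i\cap M_i\ne M_i$ for $i=1,2$.
\item[(C2)] $\pi_1$ consists of three cells $C,D,E$ of size $m\ge1$ and $G_1=S_m\wr A_3$, while $C,D$ are also cells of $\pi_2$ and $G_2=Y_{\pi_2}W(C,D)$.
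\item[(C3)] $|X|=4$, all cells of $\pi_1$ and $\pi_2$ are singletons, $G_1\ne G_2$, and each $G_i$ has order 8 or 12.
\end{itemize}

We return to words. Write $u\le v$ if $v\equiv w\xi(u)$ for an endomorphism $\xi$ of $F$ and a possibly empty word $w$. Two words are \emph{incomparable} if neither is $\le$ the other. Let $\pi(u)$ be the partition of $c(u)$ that puts two letters in the same cell when they have the same exponent in $u$. Given a nil-variety $\mathcal N$, we call $u$ a \emph{zero} word if $\mathcal N$ satisfies $u=0$, and a \emph{non-zero} word otherwise. We put
$$G(u)=\{\sigma\in S_{c(u)}\mid\mathcal N\text{ satisfies }u=\sigma u\}.$$
This group contains $Y_{\pi(u)}$, which is the stabilizer of the word $u$ itself.

\begin{theorem}
\label{modular}
A nil-variety $\mathcal N$ is modular in $\Com$ if and only if it has the following three properties:
\begin{itemize}
\item[\textup{(a)}] every identity of $\mathcal N$ with non-zero sides is substitutive;
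\item[\textup{(b)}] the pair $(\pi(u),G(u))$ is admissible for every non-zero word $u$;
\item[\textup{(c)}] the pairs $(\pi(u),G(u))$ and $(\pi(v),G(v))$ do not clash whenever $u$ and $v$ are incomparable non-zero words with the same content.
\end{itemize}
The modular elements of $\Com$ are exactly these nil-varieties, their joins with $\mathcal{SL}$, and $\mathcal{COM}$.
\end{theorem}

\begin{theorem}
\label{cancellable}
The cancellable elements of $\Com$ are exactly $\mathcal{COM}$ and the varieties $\mathcal N$ and $\mathcal{SL\vee N}$, where $\mathcal N$ satisfies $x^3yz=x^2y^2z=0$ and either all or none of the identities
\begin{equation}
\label{three}
x^3y=0,\qquad x^2y^2=0,\qquad x^3y=x^2y^2.
\end{equation}
\end{theorem}

Every admissible pair does occur in a modular variety (Corollary~\ref{one word}), so the list (A1)--(A6) cannot be reduced. Conditions (a)--(c) may involve infinitely many words, but they can be checked from a finite basis. Such a basis always exists~\cite{P69}.

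\begin{theorem}
\label{decidable}
There is an algorithm that decides whether the commutative semigroup variety defined by a given finite set of identities is modular in $\Com$.
\end{theorem}

The closest work on other lattices is that of Shaprynski\v{\i} and Skokov~\cite{SS25} on the lattice $\mathbf{SEM}$ of all semigroup varieties. They prove a necessary and a sufficient condition for modularity, both of the shape (a)--(c), and announce that the two are equivalent. Our reduction to permutation groups (Proposition~\ref{reduction}) is a commutative counterpart of their reduction to $G$-sets. The use of such groups goes back to Je\v{z}ek~\cite{J81}. A non-commutative word has trivial stabilizer, so the groups in~\cite{SS25} come from Je\v{z}ek's list of modular subgroups of $S_n$. In our terms this is the case where all cells are singletons. The extension to arbitrary partitions (Propositions~\ref{one group} and~\ref{many groups}) is the main new ingredient. The results on $\mathbf{SEM}$ do not determine the answer in $\Com$: a commutative nil-variety that is modular in $\mathbf{SEM}$ must satisfy $x^2y=0$~\cite[Theorem~3.1]{V07}. The 0-reduced identities of Theorem~\ref{cancellable} already appear in the description of distributive elements of $\Com$ in~\cite{S11}. Cancellable elements of $\mathbf{SEM}$ are classified in~\cite{SSV19}, and modular elements of the lattice of monoid varieties in~\cite{G25}.

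Section~\ref{prel} collects facts about lattices, words and permutation groups. The three theorems are proved in Section~\ref{proofs}, and Section~\ref{corol} draws some consequences.

\section{Preliminaries}
\label{prel}

We use modularity in the following standard form.

\begin{lemma}
\label{pentagon}
An element $a$ of a lattice is modular if and only if there are no elements $h<k$ with $a\wedge k\le h$ and $k\le a\vee h$.
\end{lemma}

\begin{proof}
Such elements violate the definition. Conversely, if $y\le z$ violate it, take $h=(a\wedge z)\vee y$ and $k=(a\vee y)\wedge z$.
\end{proof}

The modular half of the next lemma is contained in~\cite[Lemma~2.1]{S12}. The cancellable half follows from~\cite[Lemma~2.1]{GSV18}, because $\mathcal{SL}$ is a neutral atom of $\Com$~\cite{S11}.

\begin{lemma}
\label{SL}
A variety $\mathcal V$ is modular \textup[cancellable\textup] in $\Com$ if and only if $\mathcal{V\vee SL}$ is.\qed
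\end{lemma}

\begin{lemma}[{\cite[Propositions~3.1, 3.7 and~3.8]{J81}}]
\label{Jezek}
The modular elements of the subgroup lattice of $S_n$ are all subgroups if $n\le3$; the trivial group and the groups containing $V_4$ if $n=4$; and the trivial group, $A_n$ and $S_n$ if $n\ge5$.\qed
\end{lemma}

A \emph{theory} is a fully invariant congruence on $F$. The lattice of theories is dual to $\Com$, so we may test modularity and cancellability there. Whenever a nil-variety $\mathcal N$ is under discussion, $\alpha$ is its theory and $Z$ is the set of its zero words, which is an infinite $\alpha$-class.

Let $\ell_x(u)$ be the exponent of the letter $x$ in $u$. In the definition of $u\le v$ we may assume that $\xi$ sends letters to letters, since surplus factors can be moved into $w$. Comparing lengths and numbers of letters, we see that $w\xi(u)\le u$ holds only if $w$ is empty and $\xi$ maps $c(u)$ injectively to letters. Thus $u\le v\le u$ means that $v$ is obtained from $u$ by renaming the letters. We then call $u$ and $v$ \emph{equivalent}. We write $u<v$ if $u\le v$ and $v\nleq u$. An \emph{up-set} is a set of words that is closed upwards under $\le$. For instance, $Z$ is an up-set. Collapsing a non-empty up-set to one class gives a theory.

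\begin{lemma}
\label{pump}
Let $\beta$ be a theory and $u\,\beta\,v$. If $c(u)\ne c(v)$ or $u<v$, then $u\,\beta\,uw$ for some non-empty word $w$. In particular, for any nil-variety, the $\beta$-class of $u$ contains a zero word.
\end{lemma}

\begin{proof}
If a letter $x$ occurs in just one of $u,v$, with exponent $a$, then substituting $x^2$ for $x$ yields $u\,\beta\,ux^a$.

Now let $c(u)=c(v)$ and $v\equiv w_1\xi(u)$, where $\xi$ maps $c(u)$ into itself. The word $w_1$ is non-empty, since otherwise $\xi$ would permute $c(u)$. By iteration, $u\,\beta\,w_k\xi^k(u)$ for every $k$, with $w_k$ non-empty. Choose $k$ so that $\xi^k$ is idempotent on $c(u)$, and put $w\equiv\xi^k(w_k)$. Applying $\xi^k$ gives $\xi^k(u)\,\beta\,w\xi^k(u)$, and multiplying by $w_k$ gives $u\,\beta\,uw$.

Finally, $u\,\beta\,uw^p$ for all $p$.
\end{proof}

Taking $\beta=\alpha$, we see that non-zero words equal in a nil-variety have the same content and are either equivalent or incomparable.

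\begin{lemma}
\label{realize}
Let $u_1,\dots,u_r$ be pairwise incomparable words with content $X$, and let $\theta$ be an $S_X$-invariant equivalence on $\Omega=\bigcup_iS_Xu_i$. Let $J$ be an up-set that is disjoint from $\Omega$ and contains the up-set
$$J_0=\{w\mid w>u_i\text{ for some }i\};$$
the choice $J=J_0$ is allowed. Then $J$, the images of the $\theta$-classes under renamings, and the remaining singletons are the classes of a theory.
\end{lemma}

\begin{proof}
These sets partition $F$ because $\theta$ is invariant. A map $s\mapsto w\xi(s)$ sends $J$ into $J$. The words in a renamed $\theta$-class have a common content. Hence this map either acts on all of them as one renaming or sends all of them into $J_0$.
\end{proof}

\begin{lemma}
\label{saturation}
Let a nil-variety satisfy \textup{(a)}, and let $\beta$ be a theory. Then the union $\overline Z$ of the $\beta$-classes that meet $Z$ is a class of $\alpha\vee\beta$.
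\end{lemma}

\begin{proof}
The set $\overline Z$ lies in one class of $\alpha\vee\beta$ and is a union of $\beta$-classes. It contains $Z$ and is closed under renaming, so by (a) it is also a union of $\alpha$-classes.
\end{proof}

Lastly, we recall the well-known structure of a group $H$ with $Y_\pi\subseteq H\subseteq S_X$. The relation ``$x=y$ or the transposition $(xy)$ lies in $H$'' is an equivalence on $X$. We call its classes the \emph{components} of $H$. They are $\pi$-sets, and $H$ permutes them. The group $H^\circ$ of all permutations that preserve every component is contained in $H$. We shall often use three immediate consequences:
\begin{itemize}
\item[$\bullet$] an element of $H$ that fixes a point preserves the component of that point;
\item[$\bullet$] a component is $H$-invariant if no other component has the same size;
\item[$\bullet$] all components of a transitive group have the same size.
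\end{itemize}

\section{Proofs of main results}
\label{proofs}

Let $Y,G_1,\dots,G_r$ be subgroups of $S_X$. An \emph{obstruction for $G_1,\dots,G_r$ over $Y$} is a pair $(H,K)$ of groups such that
$$Y\subseteq H\subsetneq K\subseteq\langle H,G_1,\dots,G_r\rangle\quad\text{and}\quad K\cap G_i\subseteq H\ \text{ for all }i.$$
By Lemma~\ref{pentagon}, a single group $G\supseteq Y$ has no obstruction over $Y$ exactly when it is a modular element of the interval $[Y,S_X]$.

\begin{proposition}
\label{reduction}
A nil-variety $\mathcal N$ is modular in $\Com$ if and only if it satisfies \textup{(a)} and, for all pairwise incomparable non-zero words $u_1,\dots,u_r$ with a common content $(r\ge1)$, there is no obstruction for $G(u_1),\dots,G(u_r)$ over $\langle Y_{\pi(u_1)},\dots,Y_{\pi(u_r)}\rangle$.
\end{proposition}

\begin{proof}
Let $\mathcal N$ satisfy $x^p=0$.

\emph{Necessity.} Property (a) is what the proof of~\cite[Theorem~1.5]{S12} actually establishes. Here is a short form of that argument. Suppose that $u\,\alpha\,v$ for non-zero words $u,v$ that are not equivalent, say $u\nleq v$. Let $\delta$ be the theory that relates two words when the exponents of each letter in them agree modulo $p$. Let $\beta$ and $\gamma$ be the meets of $\delta$ with the theories that collapse $\{w\mid w\ge u\}$ and $\{w\mid w\ge u\text{ or }w\ge v\}$, respectively. Then $\beta\subseteq\gamma$ and
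$$v\,\alpha\,u\,\beta\,ux^p\,\alpha\,vx^p,\qquad v\,\gamma\,vx^p.$$
So $(v,vx^p)\in(\alpha\vee\beta)\wedge\gamma$. On the other hand, $\{v\}$ is a $\beta$-class. It is also a class of $\alpha\wedge\gamma$, because all exponents in a non-zero word are less than $p$. This contradicts modularity. Thus $u$ and $v$ are equivalent. They have the same content by Lemma~\ref{pump}, and (a) follows.

Suppose next that $(H,K)$ is an obstruction as in the statement, and let $X$ be the common content. For $L\in\{H,K\}$, relate $\sigma u_i$ to $\tau u_j$ when $\sigma L=\tau L$. This is a well-defined invariant equivalence on $\bigcup_iS_Xu_i$, since $L$ contains the stabilizer of each $u_i$. Lemma~\ref{realize} with $J=J_0$ turns the two equivalences into theories $\beta\subsetneq\gamma$.

If $\sigma u_i$ and $\tau u_j$ are related by $\alpha\wedge\gamma$, then $i=j$ by (a), and $\sigma^{-1}\tau\in G(u_i)\cap K\subseteq H$. Hence $\alpha\wedge\gamma\subseteq\beta$. All the $u_i$ lie in one class of $\alpha\vee\beta$. This class is preserved by $H$ and by every $G(u_i)$, and therefore by $K$. Hence $\gamma\subseteq\alpha\vee\beta$, which contradicts Lemma~\ref{pentagon}.

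\emph{Sufficiency.} Let $\beta\subseteq\gamma$ be theories with $\alpha\wedge\gamma\subseteq\beta$ and $\gamma\subseteq\alpha\vee\beta$, and let $u\,\gamma\,v$. We must show that $u\,\beta\,v$. Define $\overline Z$ as in Lemma~\ref{saturation}. If $u\in\overline Z$, then $v\in\overline Z$, so $u\,\beta\,u'$ and $v\,\beta\,v'$ for some $u',v'\in Z$. Then $(u',v')\in\alpha\wedge\gamma\subseteq\beta$, and we are done.

Let $u\notin\overline Z$, let $B$ be the $\beta$-class of $u$, and put $X=c(u)$. The words in $B$ are non-zero. By Lemma~\ref{pump}, they all have content $X$, and any two are equivalent or incomparable. In particular, $B$ is finite. Choose a maximal family $u_1\equiv u,u_2,\dots,u_r$ of pairwise non-equivalent words in $B$. Let $H$ and $K$ be the stabilizers in $S_X$ of $B$ and of the $\gamma$-class of $u$. For every $i$ we have
$$H=\{\sigma\mid\sigma u_i\,\beta\,u_i\},\qquad K=\{\sigma\mid\sigma u_i\,\gamma\,u_i\}.$$
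Hence $Y_{\pi(u_i)}\subseteq H\subseteq K$, $K\cap G(u_i)\subseteq H$, and $B=\bigcup_iHu_i$.

Put $L=\langle H,G(u_1),\dots,G(u_r)\rangle$. The set $LB=\bigcup_iLu_i$ is a union of $\beta$-classes and, by (a), of $\alpha$-classes. So it contains the $\gamma$-class of $u$. In particular $Ku_1\subseteq Lu_1$, whence $K\subseteq L$. As there is no obstruction, $K=H$. Now $v\equiv\lambda u_i$ for some $\lambda\in L$ and some $i$. Since $v\,\gamma\,u_i$, we have $\lambda\in K=H$, and so $v\in B$.
\end{proof}

\begin{proposition}
\label{one group}
A group $G$ with $Y_\pi\subseteq G\subseteq S_X$ is a modular element of the interval $[Y_\pi,S_X]$ if and only if the pair $(\pi,G)$ is admissible.
\end{proposition}

\begin{proof}
Put $Y=Y_\pi$ and $M=M(\pi,G)$. All obstructions in this proof are for $G$ over $Y$.

\emph{Necessity.} Let $G\ne Y$ have no obstruction. We first show that $M$ is a single orbit of $G$. Otherwise take cells $A,C\subseteq M$ in different orbits. A group is not the union of two proper subgroups, so some $g\in G$ preserves neither $A$ nor $C$. Choose $a\in A$ and $c\in C$ such that $g(a)$ lies in a cell $B\ne A$ and $g(c)$ lies in a cell $D\ne C$. Put
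$$H=YS_{A\cup C},\qquad K=HS_{B\cup D}=\langle H,g(ac)g^{-1}\rangle.$$
Then $K\cap G=Y$, so $(H,K)$ is an obstruction. Thus $M$ is an orbit.

\smallskip

\emph{Case 1: $M\ne X$.} By conjugating a transposition with the elements of $G$ we obtain
\begin{equation}
\label{link}
S_M\subseteq\langle G,S_{A\cup B}\rangle\quad\text{for all cells }A\subseteq M,\ B\subseteq X\setminus M.
\end{equation}
Suppose that $M$ contains three distinct cells $A,C,D$, and take a cell $B$ outside $M$. Put
$$H=YS_{A\cup B}(G\cap S_{C\cup D}),\qquad K=YS_{A\cup B}S_{C\cup D}.$$
Since $G$ preserves $B$, we have $K\cap G\subseteq H$. Also $K\subseteq\langle G,H\rangle$ by~\eqref{link}. Hence $H=K$, which gives $S_{C\cup D}\subseteq G$. As $C,D$ were arbitrary, $G=YS_M$. If $M$ consists of just two cells $C,D$, then either $M$ is a component of $G$, or $C$ and $D$ are components interchanged by $G$. So in Case~1 either $G=YS_M$, or $G=YW(C,D)$ with $|C|=|D|\ge2$.

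Let $P,Q$ be twins of size $\ge2$ that cut $M$. (For the second form of $G$, any twins that cut $M$ have size $\ge2$.) Consider the groups
$$U_0=YS_PS_Q\ \subsetneq\ U_1=YW(P,Q)\ \subsetneq\ U_2=YS_{P\cup Q}.$$
Suppose that both $P$ and $Q$ meet $M$. One of them contains a cell outside $M$. So no element of $G$ interchanges them, and $U_1\cap G\subseteq U_0$. By~\eqref{link}, the group $\langle G,U_0\rangle$ contains $S_M$, and hence $S_{P\cup Q}$. Thus $(U_0,U_1)$ is an obstruction.

We may therefore assume that $P$ meets $M$ and $Q$ does not. The group $W(P,Q)$ fixes the points of the non-empty set $M\setminus P$. So the component of $\langle S_M,U_1\rangle$ that contains $M\cup P$ also contains $Q$, and
\begin{equation}
\label{absorb}
U_2\subseteq\langle S_M,U_1\rangle.
\end{equation}
Moreover, $U_2\cap G\subseteq U_1$ because $G$ preserves $Q$. Since $(U_1,U_2)$ is not an obstruction, $S_M\nsubseteq\langle G,U_1\rangle$. Hence $G=YW(C,D)$, and~\eqref{link} shows that $P\subseteq M$, say $P=C$. If there were a cell $B$ outside $M\cup Q$, then $U_2S_{D\cup B}\cap G=Y$, and $(U_1S_{D\cup B},U_2S_{D\cup B})$ would be an obstruction by~\eqref{link} and~\eqref{absorb}. So $Q=X\setminus M$. This proves the conditions on twins in (A2) and (A3).

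Finally, let $G=YS_M$, and suppose that $\{a\},\{b\},\{c\}$ are distinct cells with $a\in M$ and $b,c\notin M$. Put $H=Y\langle(abc)\rangle$ and $K=YS_{\{a,b,c\}}$. Then $K\cap G=Y$. The cycle $(abc)$ fixes a point of $M$, so the component of $\langle G,H\rangle$ that contains $M$ also contains $b$ and $c$. Thus $(H,K)$ is an obstruction. We conclude that (A2) or (A3) holds.

\smallskip

\emph{Case 2: $M=X$.} If $Y$ is trivial, then Lemma~\ref{Jezek} gives (A6) or $G=S_X$. Otherwise the components $C_1,\dots,C_k$ of $G$ have a common size $m\ge2$ and are permuted transitively. If $k=1$, then $G=S_X$.

Let $k=2$, so that $G=W(C_1,C_2)$. If (A4) fails, we can split $C_1=A\cup B$ and $C_2=C\cup D$ into non-empty $\pi$-sets. Put $K=S_{A\cup C}S_{B\cup D}$ and $H=S_{A\cup C}(K\cap G)$. Since $\langle G,H\rangle=S_X$, we must have $H=K$. Thus $K\cap G$ induces all permutations of $B\cup D$. But it preserves the partition $\{B,D\}$, so $|B|=|D|=1$. By symmetry $|A|=|C|=1$. Then $Y$ is trivial, a contradiction.

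Let $k=3$. If (A5) fails, we may assume that $C_1$ splits into non-empty $\pi$-sets $A,B$. Put $H=S_{A\cup C_2}S_BS_{C_3}$ and $K=S_{A\cup C_2}S_{B\cup C_3}$. The group $K\cap G$ preserves $C_3$, so it lies in $H$. The transitive group $\langle G,H\rangle$ has a component of size at least $2m$, so it equals $S_X$. Thus $(H,K)$ is an obstruction.

Let $k\ge4$. The images of $\{C_1,C_2\}$ under $G$ are the edges of a vertex-transitive graph on $k$ vertices. These edges form neither a star nor a triangle, so two of them are disjoint. We may assume that these two are $\{C_1,C_2\}$ and $\{C_3,C_4\}$. Then $S_{C_3\cup C_4}$ is conjugate to $S_{C_1\cup C_2}$ under $G$, and
$$\bigl(G^\circ S_{C_1\cup C_2}W(C_3,C_4),\ G^\circ S_{C_1\cup C_2}S_{C_3\cup C_4}\bigr)$$
is an obstruction. This completes the proof of necessity.

\smallskip

\emph{Sufficiency.} Let $Y\subseteq H\subseteq K\subseteq\langle G,H\rangle$ and $K\cap G\subseteq H$. We prove that $H=K$. This is clear if $G\subseteq K$, which covers (A1). So assume that $G\nsubseteq K$. Then no component of $H$ or of $K$ contains $M$. Type (A6) is covered by Lemma~\ref{Jezek}.

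\smallskip

\emph{Type} (A2). Let $\overline M$ be the union of the components of $H$ that meet $M$. We use two observations.
\begin{itemize}
\item[(i)] Let $L\in\{H,K\}$. A component of $L$ of size $\ge2$ that meets $M$ is either $L$-invariant or lies in $M$ together with all its images under $L$. Indeed, the component and any different image are twins, and they do not cut $M$.
\item[(ii)] Distinct components of $H$ inside $\overline M$ lie in distinct components of $K$. Indeed, every transposition in $K\cap S_M$ belongs to $H$.
\end{itemize}

Suppose that $\overline M$ is $H$-invariant. Then $K\subseteq HS_{\overline M}$. So $\overline M$ is $K$-invariant and $K=H(K\cap S_{\overline M})$. By (ii), $H$ and $K$ have the same components inside $\overline M$. By (i), an element of $K\cap S_{\overline M}$ preserves each of these components that is not contained in $M$. It therefore lies in $H^\circ(K\cap S_M)\subseteq H$. Thus $K=H$.

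Suppose that $\overline M$ is not $H$-invariant. By (i), some element of $H$ maps a component $\{a\}\subseteq M$ to a component $\{c\}$ with $c\notin M$. Both are cells. There are no twins $P,Q$ in $X\setminus\{a,c\}$. Otherwise the twins $P\cup\{a\}$ and $Q\cup\{c\}$ would force $M\subseteq P\cup\{a\}$, and by symmetry $M\subseteq Q\cup\{a\}$, so that $M=\{a\}$.

Hence the components of $H$ other than $\{a\}$ and $\{c\}$ have pairwise different sizes. Since $(ac)\notin H$, there is a third one-element component $\{b\}$, and $H=H^\circ\langle(abc)\rangle$. The last clause of (A2) gives $b\in M$. By (ii), the component of $K$ containing $a$ does not contain $b$. So it is disjoint from its image under $(abc)$, and therefore equals $\{a\}$. Thus $\{a\},\{b\},\{c\}$ are components of $K$, and the same reasoning gives $K=K^\circ\langle(abc)\rangle$.

The set $\overline M\cup\{c\}$ is $H$-invariant, so $K\subseteq HS_{\overline M\cup\{c\}}$. Hence the components of $H$ outside this set are $K$-invariant. Together with (ii), this gives $K^\circ=H^\circ$, and so $K=H$.

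\smallskip

\emph{Type} (A3). Put $R=X\setminus M$. There are no twins $P,Q$ in $R$, since $P\cup C$ and $Q\cup D$ would cut $M$. So two distinct components of $H$ of equal size are twins whose union meets $M$, and neither of them contains $M$. By (A3), both are among $C,D,R$.

If $C$ and $D$ are components of $H$, then $\langle G,H\rangle$ permutes the components of $H$ with kernel $H^\circ$ and moves at most three of them. The index of $H$ in $\langle G,H\rangle$ is then 2 if $H=H^\circ$, and at most 3 otherwise. Since $K\ne\langle G,H\rangle$, we get $K=H$.

Otherwise one of the components $\overline C\supseteq C$ and $\overline D\supseteq D$ of $H$ meets $R$. Then at most one of $C,D,R$ is a component, so all components of $H$ have different sizes and $H=H^\circ$. We have $K\subseteq HS_{\overline C\cup\overline D}$, and no component of $K$ contains $M$. So $K$ has the same components as $H$, whence $K=K^\circ=H$.

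\smallskip

\emph{Type} (A4). If $C$ is a component of $H$, then $H\subseteq G$, so $K\subseteq G$ and $K=H$. Otherwise $H$ has a component $C\cup A$ with $\varnothing\ne A\subseteq X\setminus C$. As $K\cap S_{X\setminus C}\subseteq H$, this is also a component of $K$. It contains more than half of the points, so it is $K$-invariant. Hence $K\subseteq S_{C\cup A}(K\cap S_{X\setminus C})\subseteq H$.

\smallskip

\emph{Type} (A5). If the components of $H$ are the three cells, then $G,H,K$ lie in the interval $[Y,S_m\wr S_3]$. This interval is isomorphic to the subgroup lattice of $S_3$, which is modular, so $K=H$. Otherwise, since $K\ne S_X$, the groups $H$ and $K$ have the same two components, of sizes $2m$ and $m$. Again $K=H$.
\end{proof}

\begin{proposition}
\label{many groups}
Let $(\pi_1,G_1),\dots,(\pi_r,G_r)$ be admissible pairs on $X$, and put $Y_i=Y_{\pi_i}$.
\begin{itemize}
\item[\textup{(i)}] If the first two pairs clash, then there is an obstruction for $G_1,G_2$ over $\langle Y_1,Y_2\rangle$.
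\item[\textup{(ii)}] If no two pairs clash, then there is no obstruction for $G_1,\dots,G_r$ over $\langle Y_1,\dots,Y_r\rangle$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $M_i=M(\pi_i,G_i)$. If this set is non-empty, it is an orbit of $G_i$.

(i) In case (C1), the set $E=X\setminus(B_1\cup B_2)$ is non-empty. Put
$$H=S_{B_1}S_{B_2}S_E,\qquad K=S_{B_1\cup B_2}S_E\cap\langle H,G_1,G_2\rangle.$$
Let $\{i,j\}=\{1,2\}$. The group $G_i$ preserves $B_j$, so $K\cap G_i\subseteq H$. It does not preserve $B_i$, so $\langle H,G_i\rangle$ is either $HS_{B_i\cup E}$ or $HW(B_i,E)$. If the second possibility occurs for both values of $i$, then $K\supseteq W(B_1,B_2)$. If the first occurs for some $i$, take a transposition between $B_i$ and $E$. Conjugating it by a suitable element of $\langle H,G_j\rangle$ gives a transposition between $B_1$ and $B_2$, which lies in $K$. In either case $K\ne H$, so $(H,K)$ is an obstruction.

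In case (C2), we have $Y_2\subseteq Y_1$ and $\langle G_1,G_2\rangle=S_m\wr S_3$. Here $(Y_1,Y_1W(D,E))$ is an obstruction.

In case (C3), $G_1$ and $G_2$ are distinct maximal subgroups of $S_X$, and each contains at most two of the six transpositions. Let $H$ be trivial, and let $K$ be generated by a transposition outside $G_1\cup G_2$.

(ii) Suppose that $(H,K)$ is an obstruction. Let $\rho$ be the partition of $X$ into the components of $H$, and put $G_i'=\langle G_i,Y_\rho\rangle$. We shall show that the groups $G_i'$ form a chain. It then follows that $\langle H,G_1,\dots,G_r\rangle=\langle H,G_i\rangle$ for some $i$. So $(H,K)$ is an obstruction for $G_i$ over $Y_i$, contrary to Proposition~\ref{one group}.

An obstruction for $G_i'$ over $Y_\rho$ would be one for $G_i$ over $Y_i$. Hence every pair $(\rho,G_i')$ is admissible. Suppose that neither of $G_1',G_2'$ contains the other. Then both differ from $Y_\rho$ and $S_X$. For $i=1,2$, the set $M_i'=M(\rho,G_i')$ is the union of the $\rho$-cells that meet $M_i$, and there are at least two such cells. If neither of $M_1',M_2'$ contains the other, then $\rho$-cells $B_1\subseteq M_1'\setminus M_2'$ and $B_2\subseteq M_2'\setminus M_1'$ give (C1). So we may assume that $M_2'\subseteq M_1'$. We go through the possible types of $(\rho,G_1')$.

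For type (A2) we get $G_2'\subseteq G_1'$. For type (A3) we get $M_2'=M_1'$, and hence $G_1'\subseteq G_2'$. Both are excluded.

Consider type (A4), where $G_1'=W(C,X\setminus C)$. As $G_2'\nsubseteq G_1'$, some component of $G_2'$ properly contains $C$. This component is invariant, so it equals $M_2'$, and it differs from $X$. Thus $(\rho,G_2')$ can only have type (A2). But the twins $C$ and $X\setminus C$ cut $M_2'$, a contradiction.

For type (A6) with $|X|\ge4$, we have $\pi_i=\rho$ and $G_i=G_i'$. Lemma~\ref{Jezek} then yields (C3).

In the remaining cases $\rho$ consists of three cells of size $m\ge1$. If $m\ge2$, every union of two cells is cut by twins of size $m$, so $(\rho,G_2')$ is not of type (A2). Hence $G_2'\subseteq S_m\wr S_3$ for every $m$. Since neither of $G_1',G_2'$ contains the other, $G_1'=S_m\wr A_3$ and $G_2'=Y_\rho W(C,D)$ for two $\rho$-cells $C,D$. If $m=1$, this is (C2).

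Let $m\ge2$. Some element of $G_1$ permutes the $\rho$-cells cyclically, so $M_1=X$. The group $G_1$ is imprimitive of degree at least 6, and the cells of $\pi_1$ have size at most $|X|/3$. So $(\pi_1,G_1)$ has type (A5), whence $\pi_1=\rho$ and $G_1=G_1'$. Some element of $G_2$ interchanges $C$ and $D$, so $M_2=C\cup D$. As $S_{M_2}\nsubseteq G_2$, the pair $(\pi_2,G_2)$ has type (A3), and its two cells in $M_2$ must be $C$ and $D$. This is (C2) again.

Every case leads to a contradiction, so the groups $G_i'$ form a chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modular}]
Let $\mathcal N$ be a modular nil-variety. Proposition~\ref{reduction} gives (a). Its case $r=1$, with Proposition~\ref{one group}, gives (b). Its case $r=2$, with Proposition~\ref{many groups}(i), gives (c). Conversely, (a)--(c) imply modularity by Propositions~\ref{many groups}(ii) and~\ref{reduction}. The last assertion follows from Proposition~\ref{known} and Lemma~\ref{SL}.
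\end{proof}

\begin{proof}[Proof of Theorem~\ref{cancellable}]
The greatest element of a lattice is cancellable. By Proposition~\ref{known} and Lemma~\ref{SL}, it suffices to treat a nil-variety $\mathcal N$. Both directions use the following property:
\begin{itemize}
\item[(d)] two incomparable words with the same content are either both zero or both non-zero.
\end{itemize}

\emph{Necessity.} A cancellable $\mathcal N$ is modular, so it satisfies (a). Suppose that $u\notin Z$ and $v\in Z$ are incomparable words with content $X$. Let $J$ be the set of words strictly above $u$ or $v$, and let $U$ be the set of words equivalent to $u$. Lemma~\ref{realize} provides two different theories:
\begin{itemize}
\item[$\bullet$] $\beta$, whose classes are $J$, the renamings of $S_Xu\cup S_Xv$, and singletons;
\item[$\bullet$] $\gamma$, whose classes are $J\cup U$, the renamings of $S_Xv$, and singletons.
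\end{itemize}
They agree outside $U$. By (a), $U$ is a union of $\alpha$-classes, each of which lies in one $\beta$-class and in one $\gamma$-class. So $\alpha\wedge\beta=\alpha\wedge\gamma$. Since $J$ meets $Z$, both $\alpha\vee\beta$ and $\alpha\vee\gamma$ arise from $\alpha$ by collapsing $Z\cup J\cup U$. This contradicts cancellability, and (d) follows.

For $k\ge3$, the word $(xyz)^{k-1}$ is incomparable with both $x^kyz$ and $x^{k+1}yz$. Indeed, it has no exponent $\ge k$. In the other direction, all three of its letters would have to be sent to $x$, while $3(k-1)>k+1$. So by (d), if $x^{k+1}yz$ is a zero word, then so is $x^kyz$. Descending from a large $k$, we obtain $x^3yz=0$. By (d) again, $x^2y^2z=0$, and the words $x^3y$ and $x^2y^2$ are both zero or both non-zero. In the latter case $x^3y=x^2y^2$ fails by (a).

\emph{Sufficiency.} Every non-zero word is equivalent to one of
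$$x^k,\qquad x_1x_2\cdots x_n,\qquad x_1^2x_2\cdots x_n,\qquad x^3y,\qquad x^2y^2.$$
A word of the first three kinds is comparable with every word of the same content. Each of the last two is comparable with every word of content $\{x,y\}$ and length other than 4. So if two incomparable words have the same content and one of them is non-zero, they are equivalent to $x^3y$ and $x^2y^2$. The hypothesis on~\eqref{three} and Lemma~\ref{pump} now give (a) and (d).

Let $\beta,\gamma$ be theories with $\alpha\wedge\beta=\alpha\wedge\gamma$ and $\alpha\vee\beta=\alpha\vee\gamma$. They agree on $Z$. Let $\overline Z$ be the class of $\alpha\vee\beta$ that contains $Z$, and take $u\in\overline Z\setminus Z$. By Lemma~\ref{saturation}, $u\,\beta\,v$ for some $v\in Z$. By (d), either $c(u)\ne c(v)$ or $u<v$. So $u\,\beta\,uw$ for some word $w$, by Lemma~\ref{pump}. Likewise $u\,\gamma\,uw'$. Passing to powers, we may assume that $w,w'\in Z$. Then $uw\,\gamma\,uww'$ and $uw'\,\beta\,uww'$ are relations between zero words, so they hold for both theories. Hence $u$ is related to the zero word $uww'$ by both $\beta$ and $\gamma$. It follows that $\beta$ and $\gamma$ agree on $\overline Z$.

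Now take $u\notin\overline Z$, and let $\Omega$ be the set of words outside $\overline Z$ that have the content and the length of $u$. Apply Lemma~\ref{pump} to $\alpha\vee\beta$ and use the above description of incomparable words. This shows that $\Omega$ is a union of classes of $\alpha\vee\beta$. So restriction to $\Omega$ preserves the joins and meets in question.

The set $\Omega$ is a singleton, or has the form $\{x_ix_1\cdots x_n\mid1\le i\le n\}$, or lies in a set $\{x^3y,x^2y^2,xy^3\}$. In each case the $S_{c(u)}$-invariant equivalences on $\Omega$ form a chain. Every element of a chain is cancellable, so $\beta$ and $\gamma$ agree on $\Omega$. Thus $\beta=\gamma$.
\end{proof}

For Theorem~\ref{decidable} we need to know that large cells have little effect on $G(u)$. For a non-empty set $E\subseteq c(u)$, let $u_E$ be the word obtained from $u$ by deleting the letters outside $E$. We regard $G(u_E)$ as a subgroup of $G(u)$.

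\begin{lemma}
\label{local}
Let a nil-variety $\mathcal N$ be defined by identities in at most $k$ letters. Suppose that \textup{(a)} holds for its identities in at most $k+1$ letters. For a word $u$, let $\widehat u$ be obtained by deleting all but $k+1$ letters from each cell of size greater than $k+1$. Then:
\begin{itemize}
\item[\textup{(i)}] $\mathcal N$ satisfies \textup{(a)};
\item[\textup{(ii)}] $u$ is non-zero if and only if $\widehat u$ is;
\item[\textup{(iii)}] if $u$ is non-zero, then $G(u)=\langle Y_{\pi(u)},G(\widehat u)\rangle$, and $G(u)$ preserves every cell of size greater than $k$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\widehat u$ is a zero word, so is $u$. Assume that $\widehat u$ is non-zero. Any word $s\le u$ in at most $k+1$ letters satisfies $s\le\widehat u$, and so is non-zero.

Consider one step of a deduction, from $u\equiv w\xi(s)$ to $v\equiv w\xi(t)$, where $s=t$ or $t=s$ is a defining identity. Since $s$ is non-zero, this identity is substitutive. For each $x\in c(s)$ choose a letter $\eta(x)$ of $\xi(x)$, and put $E=\eta(c(s))$. Then $|E|\le k$.

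Suppose that $a=\ell_x(s)$ differs from $b=\ell_x(t)$. Substituting $xz$ for $x$, with $z$ a new letter, gives the identity $sz^a=tz^b$. Its sides have different lengths, so $sz^a$ is a zero word, and hence $sz^a\nleq u$. It follows that $\xi(x)\equiv\eta(x)$ and that
$$\ell_y(u)<a\le\ell_{\eta(x)}(u)\quad\text{for all }y\notin E.$$
Consequently, if a letter has different exponents in $u$ and $v$, then its whole cell in $\pi(u)$ lies in $E$.

Deleting the letters outside $E$ from $w$ and from all the words $\xi(x)$ shows that $u_E=v_E$ follows from $s=t$. As $u_E$ is non-zero, $v_E\equiv\sigma u_E$ for some $\sigma\in G(u_E)$. Then $v\equiv\sigma u$. The letters of a cell $C$ with $|C|>k$ keep their exponent in $v$, so $\sigma(C)=C$.

Let $\Gamma$ be the group generated by $Y_{\pi(u)}$ and all permutations $\sigma$ obtained in this way. The set $\Gamma u$ is closed under deduction steps, so it is the $\alpha$-class of $u$. It is finite, so $u$ is non-zero. This proves (i) and (ii), and it shows that $G(u)=\Gamma$. Each of the sets $E$ can be moved into $c(\widehat u)$ by an element of $Y_{\pi(u)}$, and (iii) follows.
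\end{proof}

\begin{proof}[Proof of Theorem~\ref{decidable}]
Let $\mathcal V$ be the given variety. If all the given identities are trivial in $F$, then $\mathcal{V=COM}$. Otherwise a substitution in a non-trivial one yields an identity $x^p=x^{p+q}$ with $q\ge1$. The free objects of $\mathcal V$ of finite rank are then finite and computable. So we can test any identity in $\mathcal V$, and likewise in any subvariety given by finitely many identities.

We first reduce to the nil-case. If $\mathcal V$ is modular, then by Proposition~\ref{known} it satisfies $x^p=x^{p+1}$ and $x^py=xy^p$. If one of these fails, we stop. Otherwise $\mathcal V$ also satisfies $x^py=x^py^p$. Let $\mathcal N$ be defined within $\mathcal V$ by $x^p=0$, and let $u=v$ hold in $\mathcal{N\vee SL}$. Then $c(u)=c(v)$. Either $u=v$ holds in $\mathcal V$, or each of $u,v$ equals in $\mathcal V$ a word with an exponent $\ge p$. In the latter case $u=u^p=v^p=v$ holds in $\mathcal V$. Thus $\mathcal{N\subseteq V\subseteq N\vee SL}$. By Lemma~\ref{SL}, $\mathcal V$ is modular if and only if $\mathcal N$ is.

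Let $k$ bound the number of letters in each defining identity of $\mathcal N$. All exponents in a non-zero word are less than $p$, so (a) can be checked for identities in at most $k+1$ letters. If it fails, we stop. Otherwise (a) holds in full by Lemma~\ref{local}, and it remains to decide (b) and (c).

Up to renaming, a word $u$ with exponents less than $p$ is determined by the numbers $n_i$ of its letters of exponent $i$, where $1\le i<p$. By Lemma~\ref{local}, the truncated numbers $\min(n_i,k+1)$ determine whether $u$ is non-zero. If it is, they also determine which cells form $M(\pi(u),G(u))$ and which group $G(u)$ induces on that set. There are finitely many truncations, and we compute these data for each of them.

Two such words $u,v$ with the same content are determined, up to simultaneous renaming, by the numbers $n_{ij}$ of letters with exponent $i$ in $u$ and exponent $j$ in $v$. Unions of cells are indexed by sets of exponents. Their sizes, and the sizes of their intersections, are sums of the numbers $n_{ij}$. So (A1)--(A3) and (C1) are Boolean combinations of linear equations and inequalities in these numbers. In each of the other clauses one of the groups preserves no cell. By Lemma~\ref{local}(iii), these clauses concern only words in at most $k(p-1)$ letters, and we can tabulate them.

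Finally, $u\le v$ means that the letters of $u$ can be assigned to letters of $v$ so that the exponents assigned to each letter $y$ sum to at most $\ell_y(v)$. There are finitely many multisets of exponents that one letter can receive. For each $j$ and each such multiset, introduce an unknown that counts the letters of exponent $j$ in $v$ receiving it. Then $u\le v$ says that a system of linear equations has a solution in non-negative integers.

Thus (b) and (c) translate effectively into sentences of the first-order theory of the non-negative integers with addition. This theory is decidable~\cite{P30}.
\end{proof}

\section{Corollaries}
\label{corol}

Let $u$ be a word and let $G$ be a group with $Y_{\pi(u)}\subseteq G\subseteq S_{c(u)}$. Denote by $\mathcal N(u,G)$ the variety defined by the identities $u=\sigma u$ for $\sigma\in G$ and $w=0$ for $w>u$. Every partition of a finite set of letters has the form $\pi(u)$. So the next statement shows that all admissible pairs are needed in Theorem~\ref{modular}.

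\begin{corollary}
\label{one word}
The variety $\mathcal N(u,G)$ is modular in $\Com$ if and only if the pair $(\pi(u),G)$ is admissible.
\end{corollary}

\begin{proof}
The theory of this variety is the one given by Lemma~\ref{realize} for $r=1$, $J=J_0$ and the classes $\sigma Gu$. So (a) holds, $u$ is non-zero, and $G(u)=G$. Every non-zero word that is not equivalent to $u$ has a pair of type (A1), and such a pair clashes with nothing. Now apply Theorem~\ref{modular}.
\end{proof}

For example, let $a,b,c\ge2$ and
$$u\equiv x_1\cdots x_a\,y_1^2\cdots y_b^2\,z_1^3\cdots z_c^3,$$
and let $G$ be the stabilizer of the set $\{z_1,\dots,z_c\}$. By (A2), the variety $\mathcal N(u,G)$ is modular in $\Com$ exactly when $c\notin\{a,b,|a-b|\}$.

The modular elements of the lattice of monoid varieties form a sublattice~\cite{G25}, while those of $\mathbf{SEM}$ are not closed under meets~\cite{SS25}. In $\Com$ closure fails for both operations.

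\begin{corollary}
\label{not closed}
The set of modular elements of $\Com$ is closed under neither meets nor joins.
\end{corollary}

\begin{proof}
For meets we adapt the example in~\cite{SS25}. The words $u\equiv x^5y^2z$ and $v\equiv x^4y^3z$ are incomparable. The varieties $\mathcal N(u,\langle(xy)\rangle)$ and $\mathcal N(v,\langle(yz)\rangle)$ are modular by Corollary~\ref{one word}. In their meet, $u$ and $v$ are non-zero and have the groups $\langle(xy)\rangle$ and $\langle(yz)\rangle$. So (C1) holds with $B_1=\{x\}$ and $B_2=\{z\}$.

For joins, take $w\equiv x^2y^3z^4t_1t_2t_3t_4$. The partition $\pi(w)$ has no twins of size $\ge2$. Let $G_y$ and $G_z$ be the stabilizers of $y$ and $z$ in $S_{c(w)}$. Both satisfy (A2), but $G_y\cap G_z$ violates its last clause. So $\mathcal N(w,G_y)$ and $\mathcal N(w,G_z)$ are modular, while their join $\mathcal N(w,G_y\cap G_z)$ is not.
\end{proof}

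Cancellable elements, on the other hand, behave as they do in $\mathbf{SEM}$~\cite{SSV19}.

\begin{corollary}
\label{sublattice}
The cancellable elements of $\Com$ form a sublattice.
\end{corollary}

\begin{proof}
Since $\mathcal{SL}$ is neutral and meets every nil-variety in $\mathcal T$, it suffices to consider two cancellable nil-varieties. Their join and their meet satisfy $x^3yz=x^2y^2z=0$. The join satisfies all the identities~\eqref{three} if both varieties do, and none of them otherwise. The meet satisfies all of them if one of the varieties does. If neither does, then by (a) the sets $\{x^2y^2\}$ and $\{x^3y,xy^3\}$ are unions of classes of both theories. So the meet satisfies none of the identities~\eqref{three}. Now apply Theorem~\ref{cancellable}.
\end{proof}

\end{document}
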